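\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[final]{hyperref}
\usepackage[a4paper, centering]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb{R}}
\def\haus{\mathcal{H}^{n-1}}
\def\pscal#1#2{\left\langle#1,\,#2\right\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An elementary proof of a symmetry criterion]%
{An elementary proof\\ of the symmetry criterion\\ of Crasta and Fragal\`a}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded starshaped $C^2$ domain, with principal
curvatures $\kappa_j$ and cut value $\lambda$. Crasta and Fragal\`a showed that
$\Omega$ is a ball if
$$\varphi(y) = \int_0^{\lambda(y)} \prod_{j=1}^{n-1}[1-t \kappa_j(y)]\, dt$$
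is at least $|\Omega|/|\partial\Omega|$ at a point of maximal mean curvature,
and in particular if $\varphi$ is constant. Their proof ends with Alexandrov's
theorem. We give a short proof that needs no rigidity theorem: it consists of
the arithmetic--geometric inequality at one point and of one integration by
parts formula, used twice. We also show that starshapedness can be dropped when
$\varphi$ is constant, but not under the one-point condition.
\end{abstract}

\maketitle

\section{Introduction}

A common way to prove that a domain is a ball is to show that its boundary has
constant mean curvature, and then to appeal to Alexandrov's theorem \cite{Al}.
Every proof of that theorem requires a tool of its own: moving planes
\cite{Al}, an auxiliary Dirichlet problem \cite{Re}, or the equality case of
the Heintze--Karcher inequality \cite{HeKa, MoRo}. For starshaped domains
there is also the older argument of Jellett \cite{Je}, which relies on the
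second Minkowski formula and on the classification of umbilical hypersurfaces.

Crasta and Fragal\`a \cite{CF} took this route to a symmetry criterion
involving the distance from the boundary, with a view to overdetermined
problems in mass transport and granular matter. Throughout the paper,
$\Omega$ is a bounded connected open subset of $\R^n$ of class $C^2$, with
$n\geq 2$. We write $\nu$ for its outer unit normal,
$\kappa_1,\dots,\kappa_{n-1}$ for the principal curvatures of $\partial\Omega$
(the eigenvalues of $d\nu$), and $H$ for their arithmetic mean. The
\emph{cut value} of $y\in\partial\Omega$ is
\begin{equation}\label{cut}
\lambda(y) := \sup\big\{t\geq 0\ :\ y \text{ is the point of $\partial\Omega$
nearest to } y-t\nu(y)\big\}\,,
\end{equation}
and the criterion concerns the function
\begin{equation}\label{phi}
\varphi(y) := \int_0^{\lambda(y)} J(y,t)\, dt\,,\qquad\text{where}\quad
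J(y,t) := \prod_{j=1}^{n-1}[1-t\kappa_j(y)]\,.
\end{equation}
As in \cite{CF}, we call $\Omega$ \emph{starshaped} with respect to the origin
if $\pscal{y}{\nu(y)}>0$ for all $y\in\partial\Omega$. The following
statement is \cite[Theorem 1]{CF}.

\begin{theorem}[Crasta--Fragal\`a]\label{t:main}
Suppose that the bounded connected open set $\Omega\subset\R^n$ is of class
$C^2$ and starshaped with respect to the origin. If some
$y_0\in\partial\Omega$ satisfies
\begin{equation}\label{hyp}
H(y_0) = \max_{\partial\Omega} H\qquad\text{and}\qquad
\varphi(y_0)\geq\frac{|\Omega|}{|\partial\Omega|}\,,
\end{equation}
then $\Omega$ is a ball. If $\varphi$ is constant, such a point exists, so
that $\Omega$ is a ball.
\end{theorem}

Our aim is to prove Theorem \ref{t:main} without Alexandrov's theorem, and
without any of the tools listed above. We keep two ingredients of \cite{CF}:
the first Minkowski formula, and the estimate of $\varphi$ by the
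arithmetic--geometric inequality, which goes back to \cite{HeKa, MoRo}.
The new observation is that this estimate has a remainder,
$(1-\lambda H)^n$, which is discarded in \cite{CF} and which is forced to
vanish at $y_0$. So the computation which shows that $H$ is constant also
produces a ball of radius $1/H$ inside $\Omega$, touching the boundary.
Finding such a ball is the hard part of Alexandrov's theorem, and here the
hypothesis supplies it. To see that the ball is all of $\Omega$, we simply
write the Minkowski formula again, about its centre and with a cut-off.

The fact used in this last step is known: it follows from the tangency
principle for the mean curvature, and it is a case of Kasue's rigidity theorem
for the inradius \cite{Ka}. We use neither result, since the familiar device of
testing with a truncation proves it in a few lines. For the last assertion of
Theorem \ref{t:main}, the area formula takes the place of the change of
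variables theorem of \cite{CM} quoted in \cite{CF}, and no property of the cut
locus is needed.

\medskip
In \cite{CF} the authors suggest that starshapedness may be superfluous. The
two assertions of Theorem \ref{t:main} behave differently in this respect.
The first one fails for general domains, in every dimension (see Example
\ref{e:hole}). The second one remains true.

\begin{theorem}\label{t:const}
If $\Omega\subset\R^n$ is a bounded connected open set of class $C^2$ and
$\varphi$ is constant on $\partial\Omega$, then $\Omega$ is a ball.
\end{theorem}

This complement is not used in the proof of Theorem \ref{t:main}, and we are
not aware of an earlier proof of it. Our argument is modelled on Weinberger's
proof \cite{We} of Serrin's theorem \cite{Se}, in that an identity of Pohozaev
type forces equality in a pointwise bound. The bound comes from the classical
comparison of the moments of two functions whose graphs cross once
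(see \cite{KaNo, MiPa}).

\medskip
Section \ref{secnot} collects the calculus facts that we need. Section
\ref{secproof} contains the proof of Theorem \ref{t:main}, followed by the
example and by the proof of Theorem \ref{t:const}. In Section \ref{secMK} we
deduce that the symmetry result of \cite{CF} for the Monge--Kantorovich system
holds without starshapedness.

\section{Notation and Preliminaries}\label{secnot}

We write $B_r(x)$ for the open ball with centre $x$ and radius $r$,
$|\Omega|$ for the volume of $\Omega$,
$|\partial\Omega| := \haus(\partial\Omega)$, and $s_+ := \max\{s,0\}$.
The gradient and the divergence along $\partial\Omega$ are denoted by
$\nabla_\tau$ and $\dive_\tau$. For $y\in\partial\Omega$, the normal and
tangential components of the position vector are
$$p(y) := \pscal{y}{\nu(y)}\,,\qquad y_\tau := y-p(y)\,\nu(y)\,.$$

The divergence theorem in $\Omega$ gives
$\int_{\partial\Omega} p\, d\haus = n|\Omega|$. The tangent field $y_\tau$ is
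of class $C^1$, and $\dive_\tau y_\tau = (n-1)(1-Hp)$, because
$\dive_\tau y = n-1$ and $\dive_\tau\nu = (n-1)H$. Hence the divergence theorem
on the closed hypersurface $\partial\Omega$, applied to $\eta\, y_\tau$, gives
\begin{equation}\label{ibp}
(n-1)\int_{\partial\Omega}\eta\,(1-Hp)\, d\haus
= -\int_{\partial\Omega}\pscal{\nabla_\tau\eta}{y_\tau}\, d\haus
\qquad\forall\,\eta\in C^1(\partial\Omega)\,.
\end{equation}
This holds for any choice of the origin. For $\eta\equiv 1$ it is the first
Minkowski formula.

The balls $B_t(y-t\nu(y))$ increase with $t$, and \eqref{cut} says that
$\lambda(y)$ is the radius of the largest one contained in $\Omega$. This has
the following standard consequence.

\begin{lemma}\label{l:pos}
If $y\in\partial\Omega$ and $0\leq t\leq\lambda(y)$, then
$1-t\kappa_j(y)\geq 0$ for every $j$.
\end{lemma}

\begin{proof}
On $\partial\Omega$, the function $z\mapsto\frac12|z-y+t\nu(y)|^2$ is minimal at
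$z=y$. Its Hessian at that point is $I-t\,d\nu_y$.
\end{proof}

The rest of this section is needed only when $\varphi$ is assumed to be
constant. Consider the $C^1$ map $X(y,t) := y-t\nu(y)$ and the set
$$K := \{(y,t)\ :\ y\in\partial\Omega,\ 0\leq t\leq\lambda(y)\}\,.$$
This set is compact, being bounded and defined by the equation
$\dist(X(y,t),\partial\Omega)=t$. Every point of $\overline\Omega$ lies on the
inner normal at any of its nearest boundary points, so
$X(K)=\overline\Omega$. The differential of $X$ multiplies the $j$-th principal
direction by $1-t\kappa_j$ and sends $\partial_t$ to $-\nu$. By Lemma
\ref{l:pos}, the Jacobian of $X$ on $K$ is therefore $J$. The area formula
\cite[Section 3.3]{EG} then states that, for continuous $g\colon K\to\R$,
\begin{equation}\label{area}
\int_{\partial\Omega}\int_0^{\lambda(y)} g(y,t)\,J(y,t)\, dt\, d\haus(y)
= \int_\Omega\ \sum_{(y,t)\in K\cap X^{-1}(x)} g(y,t)\ dx\,.
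\end{equation}

\section{The geometric result}\label{secproof}

\noindent{\it Proof of Theorem \ref{t:main}.}
Both $\varphi$ and $|\Omega|/|\partial\Omega|$ scale like a length, so after a
dilation we may assume that $|\partial\Omega| = n|\Omega|$. Steps 1 and 2 prove
the first assertion, and Step 3 the second.

\smallskip
\textsl{Step 1: $H\equiv 1$ and $\lambda(y_0)=1$.}

Set $h := H(y_0)=\max H$ and $\ell := \lambda(y_0)$. By \eqref{ibp} with
$\eta\equiv1$,
$$\int_{\partial\Omega}(H-1)\,p\, d\haus = |\partial\Omega|-n|\Omega| = 0\,.$$
Since $p>0$, it follows that $h\geq 1$, and that $h=1$ only if $H\equiv 1$.
By Lemma \ref{l:pos}, we have $\ell h\leq 1$ and we may apply the
arithmetic--geometric inequality to the factors of $J(y_0,t)$. Together with
\eqref{hyp}, this gives
$$
1\leq n\,\varphi(y_0)\leq n\int_0^\ell(1-th)^{n-1}\, dt
= \frac{1-(1-\ell h)^n}{h}\leq\frac1h\leq 1\,.
$$
Equality holds throughout. Thus $h=1$ and $\ell=1$, and $H\equiv 1$.

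\smallskip
\textsl{Step 2: if $H\equiv 1$ and $\lambda(y_0)=1$ for some $y_0$, then
$\Omega$ is a ball.}

This step does not use starshapedness, so we may move the origin to
$y_0-\nu(y_0)$. Then $B := B_1(0)$ is contained in $\Omega$. On
$\partial\Omega$, the function $w(y) := \frac12(|y|^2-1)$ is nonnegative, and
$\nabla_\tau w=y_\tau$. Its zero set $Z=\partial\Omega\cap\partial B$ contains
$y_0$. On $Z$ we have $\nu(y)=y$, hence $p=1$. By compactness, there is
$\epsilon\in(0,\frac1{n-1})$ such that $p\geq0$ wherever $w\leq\epsilon$. At such
points,
\begin{equation}\label{key}
1-p\ \leq\ |y|-p\ \leq\ (|y|-p)(|y|+p)\ =\ |y_\tau|^2\,.
\end{equation}
Let $\zeta := (\epsilon-w)_+$. The function $\eta := \zeta^2$ is of class $C^1$,
with $\nabla_\tau\eta=-2\zeta y_\tau$. From \eqref{ibp}, \eqref{key} and
$(n-1)\zeta\leq1$ we get
$$
2\int_{\partial\Omega}\zeta\,|y_\tau|^2\, d\haus
= (n-1)\int_{\partial\Omega}\zeta^2\,(1-p)\, d\haus
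\leq\int_{\partial\Omega}\zeta\,|y_\tau|^2\, d\haus\,.
$$
Hence $\zeta y_\tau\equiv0$, that is, $\eta$ is locally constant. So
$Z=\{\eta=\epsilon^2\}$ is open and closed in $\partial\Omega$. It is thus a
nonempty compact hypersurface without boundary, contained in the connected
hypersurface $\partial B$, and therefore $Z=\partial B$. The connected set
$\Omega$ contains $B$ and does not meet $\partial B$, so $\Omega=B$.

\smallskip
\textsl{Step 3: if $\varphi$ is constant, then \eqref{hyp} holds.}

Since $X(K)\supset\Omega$, formula \eqref{area} with $g\equiv 1$ gives
$\int_{\partial\Omega}\varphi\, d\haus\geq|\Omega|$. A constant $\varphi$ is
therefore at least $|\Omega|/|\partial\Omega|$, and every maximum point of $H$
satisfies \eqref{hyp}.
\qed

\bigskip
We now examine the role of starshapedness. A ball with a small hole near its
boundary shows that \eqref{hyp} alone does not imply symmetry.

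\begin{example}\label{e:hole}
Fix a unit vector $e\in\R^n$ and $0<\delta<\frac12(\frac23)^n$, and let
$$\Omega := B_1(0)\setminus\overline{B_\delta((1-2\delta)e)}\,,\qquad
y_0 := -e\,.$$
This domain is smooth and connected. We have $H=1$ on the outer sphere and
$H<0$ on the inner one, so $H$ is maximal at $y_0$. The largest ball in
$\Omega$ tangent at $y_0$ has as a diameter the segment from $-e$ to
$(1-3\delta)e$. Thus $\lambda(y_0)=1-\frac32\delta$, and
$$
n\,\varphi(y_0) = 1-\Big(\frac{3\delta}{2}\Big)^n > 1-\frac{\delta^{n-1}}{2}
> \frac{1-\delta^n}{1+\delta^{n-1}} = \frac{n|\Omega|}{|\partial\Omega|}\,.
$$
So \eqref{hyp} holds, although $\Omega$ is not a ball.
\end{example}

When $\varphi$ is constant, the hypotheses of Step 2 can be reached in another
way, in which the sign of $p$ is irrelevant.

\medskip
\noindent{\it Proof of Theorem \ref{t:const}.}
After a dilation, $\varphi\equiv 1/n$. We study the first moment
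$$\psi(y) := \int_0^{\lambda(y)} t\,J(y,t)\, dt\,,\qquad y\in\partial\Omega\,.$$

\smallskip
\textsl{Step 1: the mean value of $\psi$ is $\frac1{n(n+1)}$.}

The function $d := \dist(\cdot,\partial\Omega)$ is $1$-Lipschitz, hence
differentiable at almost every $x\in\Omega$. Write such a point as $x=X(y,t)$
with $(y,t)\in K$. Then $t=d(x)$, and $d$ decreases at unit rate along the
segment from $x$ to $y$, so $\nabla d(x)=-\nu(y)$. Consequently
$y=x-d(x)\nabla d(x)$ is determined by $x$, and
$p(y)=d(x)-\pscal{x}{\nabla d(x)}$. Formula \eqref{area} with $g=1$, $g=t$ and
$g=p$ now gives
\begin{gather*}
\int_{\partial\Omega}\varphi\, d\haus=|\Omega|\,,\qquad
\int_{\partial\Omega}\psi\, d\haus=\int_\Omega d(x)\, dx\,,\\
\int_{\partial\Omega}\varphi\,p\, d\haus
=\int_\Omega\big[d(x)-\pscal{x}{\nabla d(x)}\big]\, dx
=(n+1)\int_\Omega d(x)\, dx\,.
\end{gather*}
In the last equality we integrated by parts, using that $d=0$ on
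$\partial\Omega$. Since $\varphi\equiv1/n$, we obtain
$$
(n+1)\int_{\partial\Omega}\psi\, d\haus=\frac1n\int_{\partial\Omega}p\, d\haus
=|\Omega|=\frac{|\partial\Omega|}{n}\,.
$$

\smallskip
\textsl{Step 2: $\psi(y)\leq\frac1{n(n+1)}$, with equality only if
$\lambda(y)=H(y)=1$.}

Fix $y$. Let $f(t) := J(y,t)$ for $0\leq t\leq\lambda(y)$ and $f(t) := 0$ for
$t>\lambda(y)$, and let $f_0(t) := (1-t)_+^{n-1}$. Both functions have integral
$1/n$ over $[0,\infty)$. On $[0,\lambda(y)]$ the function $f^{1/(n-1)}$ is
concave, as a geometric mean of nonnegative affine functions, and it equals
$1$ at $t=0$. So the points of $[0,\lambda(y)]$ at which
$f^{1/(n-1)}(t)\geq1-t$ form an interval $[0,s]$. Then $f\geq f_0$ on $[0,s]$
and $f\leq f_0$ on $(s,\infty)$, whence
$$
\psi(y)-\frac1{n(n+1)}=\int_0^\infty t\,(f-f_0)\, dt
=\int_0^\infty(t-s)(f-f_0)\, dt\leq 0\,.
$$
Equality forces $f=f_0$ almost everywhere. As $f>0$ on $[0,\lambda(y))$, this
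means that $\lambda(y)=1$ and $J(y,t)=(1-t)^{n-1}$. Comparing the coefficients
of $t$ gives $H(y)=1$.

\smallskip
\textsl{Step 3: conclusion.}

By Steps 1 and 2, $\lambda=H=1$ almost everywhere on $\partial\Omega$. Since
$H$ is continuous, $H\equiv1$, and Step 2 of the proof of Theorem \ref{t:main}
shows that $\Omega$ is a ball.
\qed

\section{Application to PDE's of Monge--Kantorovich type}\label{secMK}

As a limit version of Serrin's problem for the $p$-Laplacian, Crasta and
Fragal\`a consider the system
\begin{equation}\label{MK}
\begin{cases}
-\dive(v\nabla u)=1 & \text{in }\Omega\,,\\
|\nabla u|\leq1\,,\quad (1-|\nabla u|)\,v=0 & \text{a.e.\ in }\Omega\,,\\
u=0 & \text{on }\partial\Omega\,,
\end{cases}
\end{equation}
together with the condition that $v$ be constant on $\partial\Omega$. Here $u$
is Lipschitz, $v\in C(\overline\Omega)$ is nonnegative, and the first equation
holds in the sense of distributions. They prove symmetry for starshaped
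domains \cite[Section 4]{CF}. With Theorem \ref{t:const}, their deduction
applies to every $C^2$ domain.

\begin{theorem}\label{t:MK}
Let $\Omega\subset\R^n$ be bounded, connected, open and of class $C^2$. If
\eqref{MK} has a solution $(u,v)$ with $v$ constant on $\partial\Omega$, then
$\Omega$ is a ball.
\end{theorem}

\begin{proof}
We use the representation and uniqueness results
\cite[Theorems 3.1 and 4.1]{CCCG}, in the form recalled in
\cite[Section 4]{CF}: on such a domain, all solutions of \eqref{MK} have the
same component $v$, and $v=\varphi$ on $\partial\Omega$. Hence $\varphi$ is
constant, and Theorem \ref{t:const} applies.
\end{proof}

\end{document}
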